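\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\vv}{\mathbf v}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{On integrable systems with a cubic first integral\\ on flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Valent's integrable systems with a cubic first integral from the two-sphere to all flag manifolds of $U(n)$, including complex projective spaces and Grassmannians. The cubic integral is irreducible, and the systems are Liouville integrable for generic parameters. On the complete flag manifold we find a bi-Hamiltonian structure, variables of separation, and quadratures on a smooth plane curve of genus $n(n+1)/2$.
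\end{abstract}

\section{Introduction.}
This note extends to higher dimensions the integrable system on the sphere with Hamilton function and cubic integral
\begin{equation}\label{val}
\begin{aligned}
H&=Fp_\zeta^2+\frac{G}{4F}\,p_\phi^2+2\lambda\sqrt F\cos\phi+\mu\zeta\,,\\
Q&=-p_\phi^3-\mu p_\phi-2\lambda\Bigl((\sqrt F)'\cos\phi\,p_\phi+\sqrt F\sin\phi\,p_\zeta\Bigr)\,,
\end{aligned}
\end{equation}
where
\[
F=-(\zeta-e)(\zeta-a_1)(\zeta-a_2)\,,\qquad G={F'}^2-2FF''\,,\qquad e<a_1\le\zeta\le a_2\,.
\]
Up to normalization and the reflection $\zeta\to-\zeta$, this is the case $q=0$ of Valent \cite{val10}. His case $q\neq0$, which contains the Dullin--Matveev system \cite{dm04}, differs by a change of time. Valent's formulae make explicit the systems of Selivanova \cite{sel99}, and Yehia has pointed out \cite{yeh13} that they belong to his earlier family \cite{yeh02}.

Vershilov and Tsiganov \cite{vt11} found bi-Hamiltonian structures and variables of separation for these systems, and reduced them to quadratures on a non-hyperelliptic curve of genus three. Related systems on the sphere are treated in \cite{tk11}. For the Goryachev case the quadratures were inverted on the theta divisor by Braden, Enolski and Fedorov \cite{bef13}. All these works concern two degrees of freedom. A three-dimensional generalization is suggested at the end of \cite{vt11}, but we know of no extension of the family (\ref{val}) to higher dimensions. The closest many-dimensional systems are the pendula on adjoint orbits of Bolsinov and Jovanovi\'c \cite{bj08}, which have homogeneous metrics.

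Below, on every flag manifold of $U(n)$, we construct natural Hamilton functions with a real analytic Riemannian metric and a non-constant potential, and prove the following.
\begin{enumerate}
\item They have a cubic integral which is not a function of integrals of lower degree (Proposition \ref{p-irr}).
\item They are Liouville integrable by integrals polynomial in momenta. On complete flag manifolds and projective spaces this holds for all admissible values of the parameter $e$, and on the other flag manifolds for all but finitely many (Proposition \ref{p-int}).
\item On the complete flag manifold the integrals are in bi-involution. After reduction by the symmetry group $U(n-2)$, the variables separate on a smooth plane curve of degree $n+2$ and genus $n(n+1)/2$ (Propositions \ref{p-sov} and \ref{p-quad}).
\item The case $q\ne0$ has a similar extension (Proposition \ref{p-time}).
\end{enumerate}
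At $n=2$ we recover the system (\ref{val}), together with the variables of separation and the genus three curve of \cite{vt11}.

\section{Settings}
In this section we realize a flag manifold as a symplectic leaf of a quadratic Poisson bracket, and then lift this bracket to the cotangent bundle. Throughout, $n=m+1\ge2$ and $\ii=\sqrt{-1}$.

Let $E$ be the real vector space of pairs $r=(J,x)$, where $J$ is a Hermitian $m\times m$ matrix and $x\in\mathbb C^m$ is a column. Put $y=x^*$ and $D(z)=\det(z-J)$. Then $1/D=z^{-m}(1+h_1z^{-1}+h_2z^{-2}+\ldots)$, where
\[
h_1=\tr J\,,\qquad h_2=\frac{(\tr J)^2+\tr J^2}{2}\,,\qquad
h_3=\frac{(\tr J)^3+3\tr J\tr J^2+2\tr J^3}{6}\,.
\]
For real constants $b,c$, the polynomial part of $(z^{m+2}+bz^{m+1}+cz^m)/D(z)$ is
\[
R(z)=z^2+\alpha z+\beta\,,\qquad \alpha=b+h_1\,,\qquad \beta=c+bh_1+h_2\,.
\]
Define brackets on $E$ by $\{x_i,x_j\}_E=\{y_i,y_j\}_E=0$ and
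\begin{equation}\label{br}
\begin{aligned}
\{J_{ij},J_{kl}\}_E&=\ii(\delta_{kj}J_{il}-\delta_{il}J_{kj})\,,&\{J_{ij},x_k\}_E&=\ii\,\delta_{kj}x_i\,,\\
\{x_i,y_j\}_E&=\ii\,(J^2+\alpha J+\beta)_{ij}\,,&\{J_{ij},y_k\}_E&=-\ii\,\delta_{ik}y_j\,.
\end{aligned}
\end{equation}
They are compatible with complex conjugation. This is a form of the classical finite $W$-algebra of the minimal nilpotent orbit of $sl(m+2)$, see \cite{bt93,pr07}. We verify directly the properties that we need.

\begin{prop}\label{p-cas}
The bracket (\ref{br}) satisfies the Jacobi identity, and the coefficients of
\begin{equation}\label{phi}
\Phi(z)=\det\begin{pmatrix}z-J&x\\ y&R(z)\end{pmatrix}
=z^{m+2}+bz^{m+1}+cz^m-(yx+h_3+bh_2+ch_1)z^{m-1}+\ldots
\end{equation}
are its Casimir functions.
\end{prop}
\begin{proof}
The $J_{ij}$ generate the action of $U(m)$, under which all the formulae are covariant. So they commute with $\Phi$, and the Jacobi identity holds for triples containing $J_{ij}$.

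For a function $f(J)$ with $df=\tr(\nabla f\,dJ)$ we have $\{x,f\}_E=-\ii(\nabla f)x$. Since $\nabla\alpha=1$ and $\nabla\beta=J+\alpha$,
\[
\ii\{x_k,R(J)_{ij}\}_E=x_iJ_{kj}+x_kJ_{ij}+\delta_{kj}\bigl((J+\alpha)x\bigr)_i+\delta_{ij}\bigl((J+\alpha)x\bigr)_k\,.
\]
This is symmetric in $i$ and $k$, which is the Jacobi identity for $x_k,x_i,y_j$. The remaining identity is its complex conjugate.

Put $Y=(z-J)^{-1}$ and $\Psi=\Phi/D=R(z)-yYx$. Then $\{x,D\}_E=\ii DYx$. Using $z+\alpha+J=(R(z)-R(J))Y$, we also get
\[
\ii\{x,\Psi\}_E=(z+\alpha+J)x+R(J)Yx-(yYx)Yx=\Psi\,Yx\,.
\]
Hence $\{x,\Phi\}_E=0$, and $\{y,\Phi\}_E=0$ by conjugation.
\end{proof}

\subsection{Flag manifolds as symplectic leaves}
Let $\Orb$ be the manifold of Hermitian $n\times n$ matrices
\[
A=\begin{pmatrix}J&\xi\\ \xi^*&d\end{pmatrix}
\]
with given eigenvalues $a_1\le\ldots\le a_n$, not all equal. Every flag manifold of $U(n)$ is of this form. It carries the symplectic bracket $\{A_{ij},A_{kl}\}_\Orb=\ii(\delta_{kj}A_{il}-\delta_{il}A_{kj})$. Choose $e<a_1$, so that $J-e$ is positive definite, and fix $b,c$ by
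\[
\Phi_0(z)=(z-e)\prod_{j=1}^n(z-a_j)=z^{m+2}+bz^{m+1}+cz^m+\ldots\,.
\]

\begin{prop}\label{p-leaf}
The map $A\mapsto(J,x)$, where $x=(J-e)^{1/2}\xi$, is an analytic Poisson embedding of $\Orb$ into $E$. On its image $\Phi(z)=\Phi_0(z)$.
\end{prop}
\begin{proof}
The map is an embedding because $\xi$ and $d=\sum a_j-\tr J$ are recovered analytically from $(J,x)$. Multiplying the identity $\det(z-A)/D=z-d-\xi^*Y\xi$ by $z-e$, we get
\[
\Phi_0/D=(z-e)(z-d)-|\xi|^2-yYx\,.
\]
Therefore $R(z)=(z-e)(z-d)-|\xi|^2$ and $\Phi=\Phi_0$.

Consider the column $x^{(t)}=(J-e)^t\xi$ and the row $y^{(t)}=\xi^*(J-e)^{1-t}$. Their brackets with $J$ agree with (\ref{br}) by covariance. At $t=0$ we have $\{\xi_i,\xi_j\}_\Orb=0$ and
\[
\{\xi_i,y^{(0)}_j\}_\Orb=\ii\bigl((J-d)(J-e)-|\xi|^2\bigr)_{ij}=\ii R(J)_{ij}\,.
\]
Also $\{\bar\xi_i,(\xi^*J)_j\}_\Orb=\ii\bar\xi_i\bar\xi_j$ and $\{(\xi^*J)_i,(\xi^*J)_j\}_\Orb=0$, so $\{y^{(0)}_i,y^{(0)}_j\}_\Orb=0$. Thus (\ref{br}) holds at $t=0$.

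The Hamiltonian flow of $\tr f(J)$ with $f'(z)=\ln(z-e)$ preserves $J$ and carries $x^{(0)},y^{(0)}$ to $x^{(t)},y^{(t)}$ with imaginary $t$. So (\ref{br}) holds for imaginary $t$. These relations are entire in $t$, and hence hold at $t=1/2$.
\end{proof}

\subsection{Cotangent bundle and compatible brackets}
Let $q_k,p_k$ be fibered coordinates on $T^*\Orb$ with $\{q_k,p_l\}=\delta_{kl}$. The formula $\vv(f)=\sum p_k\{q_k,f\}_\Orb$ identifies a covector $p$ with a tangent vector $\vv$. The canonical brackets of functions $f,g$ on $\Orb$ and of their derivatives along $\vv$ are
\begin{equation}\label{lift}
\{f,g\}=0\,,\qquad\{f,\vv(g)\}=\{f,g\}_\Orb\,,\qquad\{\vv(f),\vv(g)\}=\vv(\{f,g\}_\Orb)\,.
\end{equation}
We write $\vv=(V,v)$, where $V=\vv(J)$ and $v=\vv(x)$. These components are linear in momenta, and $V$ generates the action of $U(m)$ on $T^*\Orb$.

Let $\varepsilon=(1,0,\ldots,0)^\top$, and let $\lambda,\mu$ be real parameters. Denote by $r(u)$ the set of polynomials
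\[
J(u)=J+uV\,,\qquad x(u)=x+uv+\lambda u^2\varepsilon\,,\qquad y(u)=y+uv^*+\lambda u^2\varepsilon^\top.
\]
Let $\pi(u)$ and $\Phi(z,u)$ be the structure matrix of (\ref{br}) and the polynomial (\ref{phi}), evaluated at $r(u)$ and with $c$ replaced by $c+\mu u^2$.

The key point is that the bracket is linear in $x,y,c$, and its quadratic terms involve only $J$. Hence $\pi(u)=\pi_0+u\pi_1+u^2\pi_2$ has degree at most two. For a polynomial $\kappa(u)$ of degree at most two, put
\begin{equation}\label{pen}
\{r_i(u),r_j(w)\}_\kappa=\frac{\kappa(u)\,\pi_{ij}(w)-\kappa(w)\,\pi_{ij}(u)}{u-w}\,.
\end{equation}
The right-hand side has degree at most one in $u$ and in $w$, so it defines brackets of the coordinates $(r,\vv)$ on $E\times E$. At $\kappa=u^2$ it equals $(u+w)\pi_0+uw\pi_1$, which is the canonical bracket (\ref{lift}). For linear $\pi$ these are the usual brackets of polynomial Lax matrices \cite{rs88}.

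\begin{prop}\label{p-pen}
The brackets (\ref{pen}) are compatible Poisson brackets. The coefficients of $\Phi(z,u)$ are in involution with respect to each of them, and in particular on $T^*\Orb$.
\end{prop}
\begin{proof}
Suppose that $\kappa$ has distinct real roots $w_1,w_2$. In the coordinates $r(w_1),r(w_2)$, the bracket is the direct product of the Poisson brackets $\kappa'(w_1)\pi(w_1)$ and $\kappa'(w_2)\pi(w_2)$. The Jacobi identity is polynomial in $\kappa$, so it holds for all $\kappa$. Compatibility follows from linearity in $\kappa$.

By Proposition \ref{p-cas}, $\pi(u)$ annihilates the gradient of $\Phi(z,u)$ with respect to $r(u)$. So both terms of (\ref{pen}) contribute zero to $\{\Phi(z,u),\Phi(\tilde z,w)\}_\kappa$.
\end{proof}

\section{Natural systems on flag manifolds}
Let $V'$ be the matrix $V$ without its first row and column. On $T^*\Orb$ we have $\Phi(z,u)=\Phi_0(z)+O(u^2)$, since $\vv$ is tangent to the leaf. The determinant (\ref{phi}) has total degree $m+3$ in $z$ and $u$, and we can write
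\begin{equation}\label{curve}
\Phi(z,u)=\Phi_0(z)+\mu u^2z^m-\sum_{l=0}^{m-1}\ \sum_{k=2}^{m+2-l}H_{kl}\,u^kz^l-\lambda^2u^4\det(z-uV')\,.
\end{equation}
For $m=1$ the last determinant equals one. The number of coefficients $H_{kl}$ is
\[
\nu=m(m+3)/2\,.
\]
Rescaling $u$ shows that $H_{kl}$ is homogeneous of weight $k$, if momenta have weight one and $\lambda,\mu$ have weight two. So $H_{kl}$ is a polynomial in momenta of degree at most $k$, with the same parity as $k$. In particular, (\ref{phi}) gives the following expressions for $H=H_{2,m-1}$ and $Q=H_{3,m-1}$:
\begin{equation}\label{HQ}
\begin{aligned}
H&=|v|^2+(b+\tr J)\,h_2(V)+\tr V\tr JV+\tr JV^2+2\lambda\re x_1+\mu\tr J\,,\\
Q&=h_3(V)+\mu\tr V+2\lambda\re v_1\,.
\end{aligned}
\end{equation}

The $H_{kl}$ are invariant under the stabilizer $U(m-1)$ of $\varepsilon$, so they commute with all entries of $V'$. By the Gelfand--Tsetlin functions of a Hermitian matrix we mean the coefficients of the characteristic polynomials of a full chain of nested principal submatrices. They are in involution with respect to the Lie--Poisson bracket. Thus the set
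\[
\mathcal F=\{H_{kl}\}\cup\{\mbox{Gelfand--Tsetlin functions of }V'\}
\]
is in involution on $T^*\Orb$.

The kinetic part of $H$ need not be definite on a general flag manifold. We therefore take as the Hamilton function the combination
\begin{equation}\label{K}
K=(-1)^m\Bigl(\mu e^m-\sum_{l=0}^{m-1}H_{2l}\,e^l\Bigr)\,.
\end{equation}

\begin{prop}\label{p-nat}
With $\chi=(J-e)^{-1}x$, the function $K$ equals
\begin{equation}\label{K2}
\det(J-e)\Bigl((v-V\chi)^*(J-e)^{-1}(v-V\chi)+h_2(V)+2\lambda\re\chi_1+\mu\Bigr).
\end{equation}
It is a natural Hamilton function with an analytic Riemannian metric on $\Orb$. Its potential is non-constant if $\lambda\ne0$, and it commutes with $\mathcal F$.
\end{prop}
\begin{proof}
By definition, $(-1)^mK$ is the coefficient of $u^2$ in $\Phi(e,u)$, and the lower coefficients vanish. So $K/\det(J-e)$ is the coefficient of $u^2$ in
\[
R(e)+y(u)\bigl(J(u)-e\bigr)^{-1}x(u)\,,
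\]
where $R$ is evaluated at $J(u)$ and $c+\mu u^2$. The first term contributes $h_2(V)+\mu$. In the second we substitute
\[
x(u)=(J(u)-e)\chi+u(v-V\chi)+\lambda u^2\varepsilon
\]
and obtain the rest of (\ref{K2}).

The kinetic part is positive definite, because $J-e>0$ and $h_2(V)>0$ for $V\neq0$. The reflection $\xi\to-\xi$ preserves $J$ and changes the sign of $\chi_1\not\equiv0$, so the potential is non-constant.
\end{proof}

From now on $\lambda\ne0$, unless stated otherwise.

\subsection{Sphere and complex projective spaces}
A common shift of $e$ and all the $a_j$ amounts to a shift of $z$. So for $\Orb=\mathbb{CP}^m$ we may take the eigenvalues $0,\ldots,0,a$, with $e<\min(0,a)$. On a dense open set,
\[
J=\zeta ss^*,\qquad x=\sqrt F\,s\,,\qquad F=\zeta(\zeta-e)(a-\zeta)\,,\qquad s\in\mathbb S^{2m-1}\subset\mathbb C^m,
\]
where $\zeta$ lies between $0$ and $a$.

Put $\vartheta=\im s^*ds$. The symplectic form of $\Orb$ is $\omega=d(\zeta\vartheta)$, since both forms have the moment map $J$ and the orbits of $U(m)$ have codimension one. Write a covector as
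\[
p=p_\zeta\,d\zeta+p_\phi\,\vartheta+\re(p_\perp^*ds)\,,\qquad s^*p_\perp=0\,.
\]
The relation $p=-\iota_\vv\omega$ gives $\vv(\zeta)=-p_\phi$ and $\vv(s)=\ii p_\zeta s+\ii p_\perp/2\zeta$. Hence
\begin{equation}\label{Vv}
V=-p_\phi\,ss^*+\frac{\ii}{2}(p_\perp s^*-sp_\perp^*)\,,\qquad
v=\bigl(\ii\sqrt F\,p_\zeta-(\sqrt F)'p_\phi\bigr)s+\frac{\ii\sqrt F}{2\zeta}\,p_\perp\,.
\end{equation}
Substitution into (\ref{HQ}), with $b=-e-a$, yields
\begin{equation}\label{cp}
\begin{aligned}
H&=Fp_\zeta^2+\frac G{4F}\,p_\phi^2+\frac{\zeta^2-ea}{4\zeta}\,|p_\perp|^2+2\lambda\sqrt F\re s_1+\mu\zeta\,,\\
Q&=-p_\phi^3-\frac12\,p_\phi|p_\perp|^2-\mu p_\phi\\
&\quad-2\lambda\Bigl((\sqrt F)'p_\phi\re s_1+\sqrt F\,p_\zeta\im s_1+\frac{\sqrt F}{2\zeta}\im(p_\perp)_1\Bigr).
\end{aligned}
\end{equation}
Both functions are analytic on the whole of $T^*\mathbb{CP}^m$, by (\ref{HQ}).

For $m=1$ we have $s=\mathrm e^{\ii\phi}$, $p_\perp=0$ and $K=H-\mu e$. Then (\ref{cp}) is exactly the system (\ref{val}).

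\subsection{Irreducibility of the cubic integral}
\begin{prop}\label{p-irr}
On any $\Orb$, the integral $Q$ is not a function of first integrals of $K$ of degree at most two in momenta. The same holds with $H$ in place of $K$.
\end{prop}
\begin{proof}
Fix two different eigenvalues $a',a''$. Let $\Sigma\subset\Orb$ be the sphere of matrices which have a $2\times2$ block with these eigenvalues in the rows and columns $1,n$, and the other eigenvalues at fixed places on the diagonal. Then $T\Sigma\simeq T^*\Sigma$ is a component of the fixed point set of the diagonal torus of $U(m-1)$. So it is symplectic and invariant under the flows of $K$ and $H$.

On $T\Sigma$ the polynomial $\Phi(z,u)$ is the product of the constant polynomial $\prod_{j\ge2}(z-J_{jj})$ and the polynomial $\Phi(z,u)$ of the case $m=1$ with the roots $e,a',a''$. Hence $Q$ restricts to the cubic integral in (\ref{val}). The restrictions of $K$ and $H$ are the Hamilton function in (\ref{val}), up to a positive factor and an additive constant.

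We claim that this system on $\Sigma$ has no linear integral. This is known \cite{sel99,val10}, but we give a short argument which will be used again in Section \ref{s-time}. Consider the metric
\[
\ell\,\frac{d\zeta^2}{F}+\rho^2d\phi^2\,,\qquad\rho^2=\frac{4\ell F}{G}\,,
\]
where $\ell(\zeta)>0$ is a polynomial of degree at most one. If it has constant curvature $k$, then the rational function $F{\rho'}^2/\ell+k\rho^2$ is constant.

Now $G'=12F$, and $G={F'}^2\ne0$ at the roots of $F$. So $G$ has four simple complex zeros, and at one of them $\ell F\neq0$. There $F{\rho'}^2/\ell$ has a pole of order three and $\rho^2$ has a simple pole. Thus the curvature is non-constant, and every Killing field is a constant multiple of $\partial_\phi$. The potential depends on $\phi$, which proves the claim.

The Hamilton function is even in momenta, so the linear part of an integral of degree at most two is itself an integral. By the claim, it vanishes on $T\Sigma$. Hence every function of such integrals is even in momenta on $T\Sigma$, whereas $Q$ is odd and not identically zero there.
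\end{proof}

\subsection{Liouville integrability}
We use two known results. Let $W=\vv(A)$. This is the moment map of $U(n)$ on $T^*\Orb$, and $V$ is its upper left $m\times m$ block.
\begin{itemize}
\item[(A)] The Gelfand--Tsetlin functions are algebraically independent. On every orbit of the unitary group, the number of independent ones is half the dimension of the orbit \cite{gs83,py20}.
\item[(B)] Take an involutive set of functions of $W$ which is complete on the generic orbits in the image of $W$, and add the coefficients of $\det(z-A-uW)$. The resulting involutive set contains $\dim\Orb$ independent functions on $T^*\Orb$. See \cite[Theorem 1(iii) and Section 3]{bj08}; for singular orbits this rests on \cite{mp04}.
\end{itemize}
Here and below, $\dim$ is the real dimension.

\begin{prop}\label{p-int}
The set $\mathcal F$ contains $\dim\Orb$ functionally independent integrals, for all $\lambda\ne0$ and $\mu$, in the following cases:
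\begin{enumerate}
\item $\Orb$ is a complete flag manifold or a projective space, and $e<a_1$ is arbitrary;
\item $\Orb$ is arbitrary, and $e<a_1$ lies outside a finite set depending only on $a_1,\ldots,a_n$.
\end{enumerate}
\end{prop}
\begin{proof}
Complete flag manifolds, including the sphere, are treated in Proposition \ref{p-quad}. In the other cases it suffices to prove independence at $\lambda=\mu=0$, because these values give the leading parts of the integrals at large momenta.

At $\lambda=\mu=0$, the part of (\ref{curve}) of total degree $m+2$ gives
\[
\det(z-V)\bigl(z^2+h_1(V)z+h_2(V)\bigr)=z^{m+2}-\sum_{k=3}^{m+2}H_{k,m+2-k}\,z^{m+2-k}\,.
\]
So the eigenvalues of $V$ are algebraic functions of the $H_{kl}$. We may therefore add all the Gelfand--Tsetlin functions of $V$ to $\mathcal F$ without changing the number of independent functions.

Let $\Orb=\mathbb{CP}^m$ with $m\ge2$. By (\ref{Vv}), the values of $V$ include all matrices of rank two with one positive and one negative eigenvalue. Their orbits have dimension $4m-6$. By (A), counting also the two eigenvalues, we get $2m-1$ independent functions of $V$. None of them depends on $p_\zeta$, whereas $H$ does. This gives $2m$ independent integrals.

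For arbitrary $\Orb$, let $e\to-\infty$. Then
\[
x=|e|^{1/2}\bigl(\xi+O(|e|^{-1})\bigr)\,,\qquad R(z)=|e|\Bigl(z-\sum a_j+\tr J\Bigr)+O(1)\,.
\]
Consequently
\[
|e|^{-1}\Phi(z,u)\longrightarrow\det(z-A-uW)
\]
together with the first derivatives, locally uniformly on $T^*\Orb$. By (A) and (B), the coefficients of the limit and the Gelfand--Tsetlin functions of $V$ contain $\dim\Orb$ independent functions.

Hence some Jacobian minor of order $\dim\Orb$, taken at a fixed point of $T^*\Orb$, is non-zero for large $|e|$. This minor is an analytic and algebraic function of $e\in(-\infty,a_1)$, so it has finitely many zeros.
\end{proof}

\begin{remark}\rm
Put $\mu=0$ and $\lambda=\lambda_0|e|^{1/2}$. By (\ref{K2}), $|e|^{-m}K$ tends to $\frac12\tr W^2+2\lambda_0\re A_{1n}$ as $e\to-\infty$. This is one of the pendula of \cite{bj08}. It has a rotational symmetry on the sphere $\Sigma$, which is lost at every finite $e$.
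\end{remark}

\section{Variables of separation}
Let the eigenvalues $a_j$ be distinct, so that $\Orb$ is the complete flag manifold and $\dim\Orb=m(m+1)$. As in \cite{vt11}, the second bivector and the variables of separation are complex, and are defined on a dense open subset of $T^*\Orb$.

At a generic point of $\Orb$ the eigenvalues of $J$ strictly interlace the $a_j$, so $x$ is a cyclic vector of $J$. The matrix of brackets of the $m(m+1)$ functions $J_{ij},x_i$ is then non-degenerate. Indeed, an element of its kernel is a matrix $X$ and a row $\eta$ with $Xx=0$ and $[X,J]+x\eta=0$. Taking traces against powers of $J$ gives $\eta J^kx=0$ for all $k$. So $\eta=0$, and then $X=0$.

By (\ref{lift}), the differentials of $J_{ij},x_i,V_{ij},v_i$ therefore form a basis of the complexified cotangent space of $T^*\Orb$ at generic points. In particular, no non-zero polynomial in these functions vanishes identically.

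The brackets (\ref{pen}) close on $J,x,V,v$. Using these functions as coordinates, we obtain compatible Poisson bivectors $P_\kappa$ on $T^*\Orb$. The canonical one is $P=P_{u^2}$, and we put $P'=P_u$. At $\kappa=u$ the right-hand side of (\ref{pen}) equals $\pi_0-uw\pi_2$. So $P'$ is given by the brackets (\ref{br}) among the $J_{ij}$ and $x_i$, together with
\[
\{V_{1k},v_k\}'=-\ii\lambda\,,\qquad k=1,\ldots,m\,.
\]
All other brackets are zero. Thus $P'$ has rank $m(m+1)+2m=2\nu$, and the entries of $V'$ are among its Casimir functions.

\subsection{Eigenvalues of the recursion operator}
Following the construction of Sklyanin \cite{skl95} and of Adams, Harnad and Hurtubise \cite{ahh93}, we introduce the $m\times(m+1)$ matrix and the polynomial
\[
M(z,u)=\bigl(J(u)-z,\ x(u)\bigr)\,,\qquad B(u)=\det\bigl(x(u),J(u)x(u),\ldots,J(u)^{m-1}x(u)\bigr)\,.
\]

\begin{prop}\label{p-sov}
At a generic point, $B(u)$ has $\nu$ simple non-zero roots $u_j$. For each of them there is a unique $z_j$ such that $\operatorname{rank}M(z_j,u_j)<m$. These functions satisfy
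\begin{equation}\label{can}
\{u_i,u_j\}_\kappa=\{z_i,z_j\}_\kappa=0\,,\qquad\{z_i,u_j\}_\kappa=\ii\,\delta_{ij}\,\kappa(u_j)\,.
\end{equation}
In particular, $u_j$ and $p_{u_j}=\ii z_j/u_j^2$ are canonical variables. The recursion operator $N=P'P^{-1}$ has the characteristic polynomial
\[
\det(t-N)=t^{m(m-1)}\prod_{j=1}^\nu(t-u_j^{-1})^2.
\]
\end{prop}
\begin{proof}
The degree of $B$ is at most $2+3+\ldots+(m+1)=\nu$. It is enough to find one choice of complex $J,V,x,v$ which gives $\nu$ simple non-zero roots. Take $J(u)$ diagonal, and let all the $x_i(u)$ be generic quadratic polynomials with leading coefficient $\lambda$. Then
\[
B=\prod_ix_i(u)\prod_{i<k}\bigl(J_{kk}(u)-J_{ii}(u)\bigr)
\]
has such roots, and a constant change of basis takes $(1,\ldots,1)^\top$ to $\varepsilon$.

By the Cayley--Hamilton theorem, the cokernel of $M$ over $\mathbb C[z,u]$ is the quotient of $\mathbb C[u]^m$ by the columns of the matrix defining $B$, with $z$ acting as $J(u)$. Its part over a simple root $u_j$ is one-dimensional, and so it is supported at a single point $(z_j,u_j)$. Near this point, row and column operations reduce $M$ to the direct sum of a unit matrix and a row $(f_1,f_2)$ with $df_1\wedge df_2\neq0$. Hence $z_j$ and $u_j$ are locally analytic functions of $J,V,x,v$.

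Let $\psi$ span the left kernel of $M(z_j,u_j)$, and let $\eta_1,\eta_2$ span its right kernel. A prime on a column of length $m+1$ denotes its first $m$ entries. Put
\[
\sigma_k=\psi\eta_k'\,,\qquad\tau_k=\psi\,\partial_uM(z_j,u_j)\,\eta_k\,,\qquad g_k=\psi\bigl(J(u_j),x(u_j)\bigr)\eta_k\,,\qquad k=1,2\,.
\]
In $g_k$ we freeze $\psi,\eta_k,u_j$ at the point under consideration. Up to a change of basis, the linear part of $f_k$ is $\psi\,dM\,\eta_k$. Therefore
\begin{equation}\label{dg}
dg_k=\sigma_k\,dz_j-\tau_k\,du_j\,,\qquad\sigma_1\tau_2-\sigma_2\tau_1\neq0\,.
\end{equation}

Now let $\tilde g(w)=\tilde\psi\bigl(J(w),x(w)\bigr)\tilde\eta$, with any constant row $\tilde\psi$ and column $\tilde\eta$. From (\ref{br}) and (\ref{pen}),
\begin{gather*}
\{g_k,\tilde g(w)\}_\kappa=\frac{\kappa(u_j)C(w)-\kappa(w)C(u_j)}{u_j-w}\,,\\
C(u)=\ii\Bigl((\tilde\psi\eta_k')\,\psi M(z,u)\tilde\eta-(\psi\tilde\eta')\,\tilde\psi M(z,u)\eta_k\Bigr).
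\end{gather*}
The function $C$ does not depend on $z$, and the choice $z=z_j$ shows that $C(u_j)=0$. This has three consequences.

First, the bracket is proportional to $\kappa(u_j)$. By (\ref{dg}), $P'du_j=u_j^{-1}Pdu_j$ and $P'dz_j=u_j^{-1}Pdz_j$.

Second, if $\tilde\psi,\tilde\eta$ and $w=u_i$ belong to another root, then $C(w)=0$ as well. So variables with different indices commute.

Third, for $k=1$, $\tilde\psi=\psi$, $\tilde\eta=\eta_2$ and $w\to u_j$ we get
\[
\{g_1,g_2\}_\kappa=-\kappa(u_j)\,C'(u_j)=-\ii\kappa(u_j)(\sigma_1\tau_2-\sigma_2\tau_1)\,.
\]
Comparison with (\ref{dg}) gives $\{z_j,u_j\}_\kappa=\ii\kappa(u_j)$.

We have found $2\nu$ independent eigenvectors of $N$ with non-zero eigenvalues. Since $P'$ has rank $2\nu$, the other eigenvalues vanish.
\end{proof}

The functions $u_j,z_j$ are invariant under $U(m-1)$, so they commute with $V'$. A generic reduced phase space of this group has dimension $2m(m+1)-m(m-1)=2\nu$. Hence $u_j,p_{u_j}$ are Darboux coordinates on it.

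For $m=1$ we have $B=x+uv+\lambda u^2$. After the reflection of $\zeta$, the polynomial $\lambda B(\eta/\lambda)$ is the polynomial $\widetilde B(\eta)$ of \cite{vt11}.

\subsection{Separated relations and quadratures}
At the point $(z_j,u_j)$ the first $m$ rows of the determinant (\ref{phi}) are linearly dependent. This gives the separated relations
\begin{equation}\label{sep}
\Phi(z_j,u_j)=0\,,\qquad j=1,\ldots,\nu\,.
\end{equation}
Let $t_{kl}$ be the time of the flow of $H_{kl}$, and put
\[
\Omega_{kl}=\frac{u^{k-2}z^l\,du}{\partial\Phi/\partial z}\,,\qquad k\ge2\,,\quad l\ge0\,,\quad k+l\le m+2\,.
\]

\begin{prop}\label{p-quad}
On the complete flag manifold, for any $e<a_1$, $\lambda\ne0$ and $\mu$, the $m(m+1)$ functions of $\mathcal F$ are independent and in involution with respect to both $P$ and $P'$.

For generic values of the integrals, $\Phi(z,u)=0$ is a smooth plane curve of degree $n+2$ and genus $g=n(n+1)/2=\nu+1$. The $\Omega_{kl}$ form a basis of its holomorphic differentials, and the commuting flows are given by the quadratures
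\begin{equation}\label{abel}
\sum_{j=1}^{\nu}\int^{(z_j,u_j)}\Omega_{kl}=-\ii\,t_{kl}+\mathrm{const}\,,\qquad(k,l)\neq(2,m)\,.
\end{equation}
\end{prop}
\begin{proof}
We first show that $\partial_z\Phi(z_j,u_j)\ne0$ at generic points. The discriminant of $\Phi$ with respect to $z$ is a non-zero polynomial in $u$, because $\Phi_0$ has simple roots. If $\partial_z\Phi(z_j,u_j)$ vanished on an open set, then $u_j$ would be a root of this discriminant and $z_j$ a root of $\Phi(z,u_j)$. Both would be algebraic functions of the commuting coefficients of $\Phi$. Then they would commute, which contradicts (\ref{can}).

Take the canonical bracket of $u_i$ with (\ref{sep}). Since $u_i$ commutes with $V'$, we obtain
\[
\sum_{k,l}\{u_i,H_{kl}\}\,\frac{u_j^{k-2}z_j^l}{\partial_z\Phi(z_j,u_j)}=-\ii\,\delta_{ij}\,.
\]
The left-hand side is a product of two $\nu\times\nu$ matrices. So both are invertible, and their product in the opposite order is also $-\ii$ times the unit matrix. This is the differential form of (\ref{abel}).

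The Hamiltonian vector fields of the $u_i$ annihilate $V'$, and the matrix $\{u_i,H_{kl}\}$ is invertible. Hence the $dH_{kl}$ are independent modulo the differentials of the entries of $V'$. These entries are independent, so by (A) the Gelfand--Tsetlin functions add $m(m-1)/2$ integrals. The total is $\nu+m(m-1)/2=m(m+1)$.

Let $\Phi_j$ be the function $\Phi(z_j,u_j)$ with the values of the $H_{kl}$ frozen. Differentiation of (\ref{sep}) gives
\[
\sum_{k,l}u_j^kz_j^l\,dH_{kl}=d\Phi_j\,,
\]
and the matrix of this linear system is invertible. Each $\Phi_j$ depends only on $z_j,u_j$ and on Casimir functions of $P'$. So $\{\Phi_i,\Phi_j\}'=0$ by (\ref{can}), and the $H_{kl}$ are in involution with respect to $P'$. The other members of $\mathcal F$ are Casimir functions of $P'$.

It remains to examine the curve. The values of the integrals fill an open set, so we may regard them as generic parameters in (\ref{curve}). For $u\neq0$ the curve is a level set of a fixed function, with level $H_{30}$, and so it is smooth for generic $H_{30}$. At $u=0$ it is smooth because $\Phi_0$ has simple roots.

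The points at infinity are the zeros of $u^4\det(z-uV')$. Those with $u\ne0$ are simple. The point with $u=0$ is smooth because $\Phi$ contains the monomial $z^{m+2}$. Thus the curve is a smooth plane curve of degree $m+3$, and the genus and the basis of differentials are the standard ones.
\end{proof}

A smooth plane curve of degree at least four is non-hyperelliptic. The divisor formed by the points $(z_j,u_j)$ has degree $g-1$, so in every dimension its Abel image moves on the theta divisor. For $n=2$ this is the situation studied in \cite{vt11,bef13}.

\subsection{Change of time and the case $q\neq0$}\label{s-time}
Let $\Orb$ again be any flag manifold. We apply the coupling constant metamorphosis \cite{hgdr84} to the parameter $\mu$, as is done for the sphere in \cite{vt11}. By (\ref{K2}), $K=K_0+\mu\det(J-e)$, where $K_0$ does not contain $\mu$. Choose real constants $\gamma_0,\gamma_1$ such that $\det(J-e)+\gamma_0$ has no zeros on $\Orb$, and put
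\[
\widehat K=\frac{K_0+\gamma_1}{\det(J-e)+\gamma_0}\,,\qquad\widehat H_{kl}=H_{kl}\big|_{\mu=-\widehat K}\,.
\]
Then $\widehat K$ or $-\widehat K$ is a natural Hamilton function with a Riemannian metric. The $\widehat H_{kl}$ are again polynomials in momenta of degree at most $k$, and the cubic integral becomes
\[
\widehat Q=h_3(V)-\widehat K\tr V+2\lambda\re v_1\,.
\]
For $m=1$ the denominator is $\zeta-e+\gamma_0$, and we get Valent's case $q\ne0$. The value $\gamma_0=0$, which is admissible for all $m$, gives at $m=1$ the Dullin--Matveev system in the form stated in \cite{val10}.

\begin{prop}\label{p-time}
The functions $\widehat K$, $\widehat H_{kl}$ and the Gelfand--Tsetlin functions of $V'$ are in involution. The integral $\widehat Q$ is not a function of integrals of $\widehat K$ of degree at most two. In the cases of Proposition \ref{p-int}, $\widehat K$ is Liouville integrable for all but finitely many $\gamma_1$.

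On the complete flag manifold $\widehat K$ is integrable for all $\gamma_1$, with the same variables of separation. The Hamiltonians $\widehat K$, $\widehat H_{2l}$ with $1\le l<m$, and $\widehat H_{kl}$ with $k\ge3$ have the quadratures (\ref{abel}) with the respective differentials
\begin{equation}\label{dif}
\Omega_{2m}-\bigl(e^m+(-1)^m\gamma_0\bigr)\Omega_{20}\,,\qquad\Omega_{2l}-e^l\,\Omega_{20}\,,\qquad\Omega_{kl}\,.
\end{equation}
\end{prop}
\begin{proof}
At a given point freeze $\mu=-\widehat K$. Then
\[
\bigl(\det(J-e)+\gamma_0\bigr)\,d\widehat K=dK\,,\qquad d\widehat H_{kl}=dH_{kl}-\frac{\partial H_{kl}}{\partial\mu}\,d\widehat K\,.
\]
So the new differentials span the same space as the $dH_{kl}$. This proves involutivity. The proof of Proposition \ref{p-irr} applies to $\widehat Q$, with $\ell$ proportional to the restriction of the denominator to $\Sigma$.

The pairs in $T^*\Orb\times\mathbb R$, formed by a point and a value of $\mu$, at which the rank of $\mathcal F$ is less than $\dim\Orb$ make up a nowhere dense semialgebraic set. The graphs $\mu=-\widehat K$ for different $\gamma_1$ foliate $T^*\Orb\times\mathbb R$. Hence the values of $\gamma_1$ whose graph lies in this set form a semialgebraic set without interior points, which is finite. For every other $\gamma_1$ the system is integrable.

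Finally, the variables $z_j,u_j$ do not depend on $\mu$. The identity $K+\mu\gamma_0+\gamma_1=0$ at $\mu=-\widehat K$, together with (\ref{K}), eliminates $\widehat H_{20}$. The coefficient of $u^2$ in (\ref{curve}) becomes
\[
-\widehat K\bigl(z^m-e^m-(-1)^m\gamma_0\bigr)-\sum_{l=1}^{m-1}\widehat H_{2l}\,(z^l-e^l)-(-1)^m\gamma_1\,.
\]
So the separated relations are again linear in $\nu$ commuting Hamiltonians. The proof of Proposition \ref{p-quad} now gives their independence and the quadratures with the differentials (\ref{dif}).
\end{proof}

Thus the cases $q=0$ and $q\neq0$ correspond to different hyperplanes in the $g$-dimensional space of holomorphic differentials. For $n=2$ this was observed in \cite{vt11}.

Two questions remain open. We have constructed variables of separation only on complete flag manifolds. We also do not know whether the exceptional values of $e$ allowed in Proposition \ref{p-int} actually occur.

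\end{document}
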